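\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ppp}{\mathcal P}
\newcommand{\PP}{\mathfrak P}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\zz}{\mathfrak z}
\newcommand{\ww}{\mathfrak w}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\es}{\varepsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip{\it #1}.\ }
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
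\numberwithin{equation}{section}

\begin{document}
\title{Exact large deviation asymptotics for the white-forced damped wave equation with a subquintic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damped nonlinear wave equation in a bounded three-dimensional domain, driven by a white-in-time noise acting on every Fourier mode. The nonlinearity may have any growth below the quintic one; when it is supercubic, the noise coefficients must not decay too fast. For every non-constant bounded H\"older observable, we find the exact asymptotics, prefactor included, of the probabilities of large deviations of its time averages. The formula holds on the largest possible open interval and for all initial data of finite energy, and the rate function is analytic and strictly convex. The occupation measures satisfy a full large deviations principle. Both results come from a spectral gap for Feynman--Kac semigroups with potentials of arbitrary size.
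\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $D\subset\R^3$ be a bounded domain with smooth boundary. We are interested in rare fluctuations of time averages for the nonlinear wave (NLW) equation
\begin{equation}\label{nlw}
\partial_t^2u+\gamma\partial_tu-\Delta u+f(u)=h+\partial_t\xi,\qquad u|_{\partial D}=0,\qquad \xi=\sum_{j\ge1}b_jW_j(t)e_j .
\end{equation}
Here $\gamma>0$, $h\in L^2(D)$, the $W_j$ are independent standard Brownian motions, and $\{e_j\}$ is an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ with eigenvalues $\lambda_1\le\lambda_2\le\dots$. The function $f\in C^2(\R)$, with $f(0)=0$ and primitive $F$, satisfies
\begin{gather}
|f''(u)|\le C(1+|u|^{\rho-1})\quad\text{for some }\rho\in[2,4),\label{f1}\\
F(u)\ge-\nu u^2-C,\qquad f(u)u-F(u)\ge-\nu u^2-C,\qquad \nu\le\lambda_1/8.\label{f2}
\end{gather}
The value $\rho=2$ covers cubic and slower growth, such as $f(u)=\sin u$. The function $f(u)=|u|^\rho u-mu$ is admissible for all $\rho\in[2,4)$ and $m\in\R$. As for the noise, we suppose that
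\begin{gather}
\sum_{j\ge1}b_j^2<\infty,\qquad b_j\ne0\ \text{ for all }j,\label{b1}\\
\text{if $\rho>2$, then }\ \log|b_j|=o(\lambda_j^\omega)\text{ as }j\to\infty,\qquad \omega=\frac{(4-\rho)^2}{16\rho}.\label{b2}
\end{gather}
Under \eqref{b1}, condition \eqref{b2} holds whenever $|b_j|\ge cj^{-k}$ for some $c,k>0$. The equation defines a Markov family $(\uu_t,\pp_\uu)$, $\uu_t=[u(t),\dot u(t)]$, in $\HH=H^1_0(D)\times L^2(D)$. It has a unique stationary measure $\mu$ (see Theorem~\ref{T:spec}).

\smallskip
The starting point of this work is the theorem of Martirosyan and Nersesyan \cite{MN}. For a bounded H\"older function $\psi$, they proved that
\begin{equation}\label{loglim}
\lim_{t\to\infty}\frac1t\log\pp_\uu\Big\{\frac1t\int_0^t\psi(\uu_\tau)\dd\tau\in O\Big\}=-\inf_OI^\psi
\end{equation}
when $O$ is an open subset of a small neighbourhood of $\lag\psi,\mu\rag$. Their nonlinearity is strictly subcubic, and $h$, $\xi$ and $\uu$ are smoother than above. They build on the mixing result of \cite{Mar} and on the method of Jak\v si\'c, Nersesyan, Pillet and Shirikyan \cite{JNPS1,JNPS2}. For parabolic equations with white noise, a full large deviations principle (LDP) is known; see \cite{Gou,Ner,NPX,Zhao}. For wave equations with bounded noise, Chen, Liu, Xiang and Zhang \cite{CLXZ} obtained a local LDP. Chen and Xiang \cite{CX} then found a criterion, also for bounded noise, that gives a full LDP when the contraction rate is fixed. Liu and Lu \cite{LL} proved a spectral gap for the Markov semigroup of the cubic wave equation on the torus with a Brownian noise of finite rank. We know of no earlier LDP for occupation measures of \eqref{nlw} with supercubic growth, and of no asymptotics beyond the logarithmic scale in any of these settings.

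\smallskip
For $\psi:\HH\to\R$, let $p_-$ and $p_+$ be the infimum and the supremum of
$$
\frac1T\int_0^T\psi([y(t),\dot y(t)])\dd t
$$
over all $T>0$, $N\ge1$, and smooth $T$-periodic curves $y$ in $\operatorname{span}\{e_1,\dots,e_N\}$. The interval $J^\psi=(p_-,p_+)$ does not depend on $\gamma,f,h$ or $b_j$. If $\psi$ is continuous and depends only on $u$, then $J^\psi=(\inf\psi,\sup\psi)$.

\begin{mt}
Assume \eqref{f1}--\eqref{b2}, and let $\psi:\HH\to\R$ be non-constant, bounded and H\"older continuous. Then $\lag\psi,\mu\rag\in J^\psi$, and there is a real-analytic function $I=I^\psi:J^\psi\to\R_+$ with $I''>0$, vanishing only at $\lag\psi,\mu\rag$, such that the following holds. For any $\uu\in\HH$, $p\in J^\psi$ and real $r_1<r_2$, as $t\to\infty$,
\begin{multline}\label{exact}
\pp_\uu\Big\{r_1\le\int_0^t\psi(\uu_\tau)\dd\tau-pt\le r_2\Big\}\\
=h_{\beta\psi}(\uu)\sqrt{\frac{I''(p)}{2\pi t}}\;e^{-tI(p)}\Big(\int_{r_1}^{r_2}e^{-\beta r}\dd r+o(1)\Big),
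\end{multline}
where $\beta=I'(p)$ and $h_{\beta\psi}$ is the positive eigenfunction in Theorem~\ref{T:spec}. One may take $r_2=+\infty$ if $p>\lag\psi,\mu\rag$, and $r_1=-\infty$ if $p<\lag\psi,\mu\rag$.

Moreover, \eqref{loglim} holds for every open set $O\subset J^\psi$, while a closed set disjoint from $[p_-,p_+]$ has probability zero for large $t$. The limits are uniform for $\uu$ in bounded subsets of $\HH$ and for $p$ in compact subsets of its admissible range.
\end{mt}

Thus the interval $J^\psi$ cannot be enlarged. Theorem~\ref{T:L2} gives a full level-2 LDP under the same hypotheses. Two questions remain open here: we do not treat the critical exponent $\rho=4$, and we do not know whether \eqref{b2} can be dropped. That condition is used only once, in Step~2 of the proof of Proposition~\ref{P:coup}, and $\omega$ is not claimed to be optimal.

\smallskip
The proof rests on a Doeblin--Fortet inequality for the Feynman--Kac semigroup. As in \cite{Mar,MN}, we couple two solutions by a Foia\c s--Prodi estimate and the Girsanov theorem. We do so on a single time interval, and the contraction then multiplies the norm of the Feynman--Kac operator itself. Consequently, the essential spectral radius is smaller than the spectral radius by a fixed factor, however large the potential is. For supercubic $f$, the available bound on the separation rate of two solutions is a power of the energy greater than one, and the exponential moments of the energy cannot absorb it. We therefore let the number of controlled modes grow like a power of $\log(1/d)$, where $d$ is the distance between the initial points.

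Several other tools are borrowed. H\"older norms with an exponential weight are in the spirit of \cite{HM}. The use of Strichartz estimates for the Cauchy problem follows \cite{KSZ}. The passage from a spectral gap to asymptotics of Bahadur--Rao type \cite{BR} is the Nagaev--Guivarc'h method (see \cite{HH,KM}), combined with the smoothing argument of \cite[Chapter~10]{Bre}.

\smallskip
Section~\ref{S1} states the level-2 LDP and derives it from a spectral theorem. Section~\ref{S2} deduces the Main Theorem. Compactness and irreducibility are established in Section~\ref{S3}, and the Doeblin--Fortet inequality in Section~\ref{S4}. Section~\ref{S5} proves the spectral theorem. The Appendix contains the estimates for the equation.

\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2=L^2(D)$, and $|\uu|^2=\|\nabla u_1\|^2+\|u_2\|^2$ for $\uu=[u_1,u_2]\in\HH$. The space $H^s$ is the domain of $(-\Delta)^{s/2}$. We denote by $\mathsf P_N$ the orthogonal projection in $L^2$ onto $H_N=\operatorname{span}\{e_1,\dots,e_N\}$, and set $\mathsf P_N^\perp=\mathrm{Id}-\mathsf P_N$. The space $C_b^q$ consists of the bounded, globally $q$-H\"older functions on $\HH$, and $\ppp(\HH)$ is the set of Borel probability measures with the weak topology. Constants $C,c,C_T$ may change from line to line. Throughout, \eqref{f1}--\eqref{b2} are in force, and
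$$s=1-\rho/4,\qquad\text{so that}\quad\omega=s^2/\rho.$$

\section{Level-2 LDP and the Feynman--Kac semigroup}\label{S1}

\subsection{The Markov family}

Let $S(t)$ be the group of the linear damped wave equation in $\HH$. Fix $C_0\ge1$ and $\alpha>0$ such that $\|S(t)\|\le C_0e^{-\alpha t}$ for $t\ge0$. Let $X_T$ be the space of curves in $C([0,T];\HH)$ whose first component belongs to $L^4(0,T;L^{12})$, with the sum of the two norms. Put
$$
(\DD g)_t=\int_0^tS(t-\tau)[0,g(\tau)]\dd\tau,\qquad \zz_t=\int_0^tS(t-\tau)[0,\mathrm d\xi(\tau)].
$$
A solution of \eqref{nlw} issued from $\uu$ is an adapted process that belongs almost surely to every $X_T$ and satisfies
\begin{equation}\label{mild}
\uu_t=S(t)\uu+\zz_t+\DD(h-f(u))_t .
\end{equation}
We use the energy
$$
\EE(\uu)=|\uu|^2+2\int_DF(u_1)\dd x+2\eta(u_1,u_2)+\eta\gamma\|u_1\|^2+C_* .
$$
For small $\eta>0$ and large $C_*$, conditions \eqref{f1} and \eqref{f2} give
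\begin{equation}\label{coer}
\EE(\uu)\ge1+\tfrac12|\uu|^2,\qquad|\EE(\uu)-\EE(\uu')|\le C(1+|\uu|+|\uu'|)^5|\uu-\uu'|.
\end{equation}
The next result is proved in the Appendix.

\begin{proposition}\label{P:cauchy}
For every $\uu\in\HH$ there is a unique solution. There are $a,\kappa>0$ such that, with
$$
\ww=e^{\kappa\EE},\qquad Y_t=\sup_{t'\le t}\Big(\EE(\uu_{t'})+a\int_0^{t'}\EE(\uu_\tau)\dd\tau\Big),
$$
we have, for all $\uu\in\HH$ and $t,T>0$,
\begin{align}
\E_\uu\ww^k(\uu_t)&\le C\,\ww(\uu)^{ke^{-at}},&&0<k\le2,\label{lyap}\\
\pp_\uu\{Y_t\ge\EE(\uu)+Ct+r\}&\le e^{-2\kappa r},&&r\ge0,\label{Ytail}\\
\pp_\uu\{\|\uu_\cdot\|_{X_T}\ge C_T(\EE(\uu)+r)^{1/(2s)}\}&\le e^{-r},&&r\ge1.\label{Xtail}
\end{align}
\end{proposition}

We set $\theta=e^{-a}$. The Markov property follows from uniqueness in the usual way.

\subsection{Statement of the level-2 result}

Let $\zeta_t=t^{-1}\int_0^t\delta_{\uu_\tau}\dd\tau$. By Theorem~\ref{T:spec} below, the pressure
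$$
Q(V)=\lim_{t\to\infty}\frac1t\log\E_\uu\exp\big(t\lag V,\zeta_t\rag\big)
$$
exists for each real bounded H\"older function $V$. The limit does not depend on $\uu$ and is uniform on bounded sets. Define
$$
\mathcal I(\sigma)=\sup_{V\in C_b^1}\big(\lag V,\sigma\rag-Q(V)\big),\qquad\sigma\in\ppp(\HH).
$$

\begin{theorem}\label{T:L2}
The function $\mathcal I$ is convex, has compact level sets, and vanishes only at $\mu$. For any $R>0$, closed $\mathcal F\subset\ppp(\HH)$ and open $\mathcal G\subset\ppp(\HH)$,
\begin{align*}
\limsup_{t\to\infty}\frac1t\log\sup_{|\uu|\le R}\pp_\uu\{\zeta_t\in\mathcal F\}&\le-\inf_{\mathcal F}\mathcal I,\\
\liminf_{t\to\infty}\frac1t\log\inf_{|\uu|\le R}\pp_\uu\{\zeta_t\in\mathcal G\}&\ge-\inf_{\mathcal G}\mathcal I .
\end{align*}
\end{theorem}

\subsection{Reduction to a spectral theorem}

For a bounded, possibly complex, potential $V$, set
$$
\PP_t^Vg(\uu)=\E_\uu\Big\{g(\uu_t)\exp\int_0^tV(\uu_\tau)\dd\tau\Big\}.
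$$
Given $q\in(0,1]$, let $\BB$ be the Banach space of functions $g:\HH\to\mathbb C$ with finite norm $\|g\|_\BB=\|g\|_\ww+[g]$, where
$$
\|g\|_\ww=\sup_\HH\frac{|g|}\ww,\qquad[g]=\sup_{\uu\ne\uu'}\frac{|g(\uu)-g(\uu')|}{|\uu-\uu'|^q\,(\ww(\uu)\vee\ww(\uu'))}.
$$
This space contains $C_b^q$ and is stable under $g\mapsto|g|$. It also contains $\ww^\theta$, by \eqref{coer} and the inequality $|e^x-e^{x'}|\le(e^x\vee e^{x'})|x-x'|^q$. By \eqref{lyap}, the operators $\PP_t^V$ form a semigroup on the measurable functions with $\|g\|_\ww<\infty$.

\begin{theorem}\label{T:spec}
There is $q_0>0$ such that the following holds for $q\in(0,q_0]$ and all complex $V,U\in C_b^q$.
\begin{description}
\item[Analyticity.] The map $z\mapsto\PP_1^{V+zU}$ is an entire function with values in the bounded operators on $\BB$.
\item[Spectral gap.] Let $V$ be real. There are $Q(V)\in\R$, a function $h_V\in\BB$ with a positive infimum on each bounded set, and $\mu_V\in\ppp(\HH)$ such that
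$$
\PP_t^Vh_V=e^{tQ(V)}h_V,\qquad\PP_t^{V*}\mu_V=e^{tQ(V)}\mu_V,\qquad t\ge0 .
$$
The number $e^{Q(V)}$ is an algebraically simple eigenvalue of $\PP_1^V$ on $\BB$, and the rest of the spectrum lies in a disc of smaller radius. For some $C,c>0$,
\begin{equation}\label{met}
\big\|e^{-tQ(V)}\PP_t^Vg-\lag g,\mu_V\rag h_V\big\|_\ww\le Ce^{-ct}\|g\|_\BB,\qquad g\in C_b^q,\ t\ge0 .
\end{equation}
\item[Tightness.] For each $M$, the measures $\mu_V$ with $V$ real and $\|V\|_\infty\le M$ form a tight family.
\item[Aperiodicity.] If $\Ima V$ is not constant, then the spectral radius of $\PP_1^V$ on $\BB$ is less than $e^{Q(\Rea V)}$.
\end{description}
\end{theorem}

The proof is given in Section~\ref{S5}. Since a bounded H\"older function is H\"older with every smaller exponent, the restriction $q\le q_0$ excludes no potential. For $V=0$ we have $Q=0$ and $h_V=\one$, and \eqref{met} shows that $\mu=\mu_0$ is the only stationary measure.

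By the perturbation theory of a simple eigenvalue \cite[Chapter~VII]{Kato}, the function $\beta\mapsto Q(V+\beta U)$ is real-analytic for real $V,U$. Differentiating $\lag\PP_t^V\one,\mu_V\rag=e^{tQ(V)}$ at $t=0$, we get
\begin{equation}\label{QV}
Q(V)=\lag V,\mu_V\rag .
\end{equation}
The Jensen inequality and \eqref{met} with zero potential give $Q(\beta V)\ge\beta\lag V,\mu\rag$, with equality at $\beta=0$. Hence
\begin{equation}\label{Q0}
\partial_\beta Q(\beta V)|_{\beta=0}=\lag V,\mu\rag .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:L2}]
{\it Step 1: LDP in the dual space}. Let $\mathcal X$ be the algebraic dual of the real space $C_b^1$, with the topology of pointwise convergence. It induces the weak topology on $\ppp(\HH)\subset\mathcal X$. We use the Dawson--G\"artner theorem \cite[Corollary~4.6.11]{DZ}: if the pressure exists, is finite, and is differentiable on every finite-dimensional subspace, then the LDP holds in $\mathcal X$, and its rate function is the Legendre transform $Q^*$, which is convex with compact level sets.

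Here $Q$ is convex and differentiable along every line, hence on every finite-dimensional subspace. The theorem therefore applies to the laws of $\zeta_t$ under $\pp_{\uu(t)}$, for any choice of initial points with $|\uu(t)|\le R$.

\step{Step 2: Restriction to measures} Let $\sigma\in\mathcal X$ and $Q^*(\sigma)<\infty$. For $k>0$ we have $k\sigma(V)\le Q^*(\sigma)+Q(kV)$. As $Q(kV)\le k\sup V$, it follows that $\sigma(V)\le\sup V$. So $\sigma$ is positive and $\sigma(\one)=1$.

Let $V_n\in C_b^1$ decrease to zero pointwise. The convergence is uniform on compact sets, so \eqref{QV} and tightness give $Q(kV_n)\to0$ for each $k$. Hence $\sigma(V_n)\to0$, and $\sigma\in\ppp(\HH)$ by the Daniell--Stone theorem.

Thus $Q^*=+\infty$ outside $\ppp(\HH)$, and the LDP restricts to $\ppp(\HH)$. Since the points $\uu(t)$ are arbitrary, the bounds are uniform. Finally, $\mathcal I(\mu)=0$ because $Q(V)\ge\lag V,\mu\rag$, and $\mathcal I(\sigma)=0$ implies $\sigma=\mu$ by \eqref{Q0}.
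\end{proof}

\section{Proof of the Main Theorem}\label{S2}

Fix $q\le q_0$ with $\psi\in C_b^q$. In this section we write
$$\Psi_t=\int_0^t\psi(\uu_\tau)\dd\tau,\qquad L_z=\PP_1^{z\psi},\qquad Q(\beta)=Q(\beta\psi).$$

\step{Step 1: Complex potentials} Let $\beta\in\R$. By Theorem~\ref{T:spec} and analytic perturbation theory, for $z$ in a complex disc around $\beta$,
\begin{equation}\label{pert}
L_z^n=e^{nQ(z)}\Pi_z+O\big(e^{n(Q(\beta)-c)}\big)
\end{equation}
in operator norm. Here $Q(z)$ and the rank-one projections $\Pi_z$ are holomorphic, and $\Pi_z\one=h_{z\psi}$ for real $z$. By aperiodicity and compactness, for any compact set $K\subset\R\setminus\{0\}$ there are $C,c>0$ such that
\begin{equation}\label{aper}
\|L_{\beta'+i\lambda}^n\|\le Ce^{n(Q(\beta)-c)}\qquad\text{for $\lambda\in K$ and real $\beta'$ near $\beta$.}
\end{equation}

\step{Step 2: Strict convexity} Consider the probability whose density with respect to $\pp_0$ is proportional to $e^{\beta\Psi_n}$. Under it, the variance of $\Psi_n$ is the second derivative of $\log L_z^n\one(0)$ at $z=\beta$. By \eqref{pert} and the Cauchy estimates, this equals $nQ''(\beta)+O(1)$. In particular, $Q''(\beta)\ge0$.

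Suppose that $Q''(\beta)=0$. Then the variances are bounded. So for a small fixed $\lambda\ne0$, the characteristic function $L_{\beta+i\lambda}^n\one(0)/L_\beta^n\one(0)$ has modulus at least $1/2$ for all $n$. This contradicts \eqref{aper}. Hence $Q''>0$ on $\R$.

\step{Step 3: The range of $Q'$} Projecting onto $H_N$ and mollifying in time, we can approximate a trajectory uniformly on $[0,t]$ by curves $[y,\dot y]$ with $y$ smooth and $H_N$-valued. Each such $y$ extends to a smooth curve of period $t+1$. Therefore, almost surely,
\begin{equation}\label{range}
(t+1)p_--\|\psi\|_\infty\le\Psi_t\le(t+1)p_++\|\psi\|_\infty .
\end{equation}
This proves the assertion about closed sets. It also gives $Q(\beta)\le\beta p_+$ for $\beta>0$.

Conversely, let $y$ be a periodic curve as in the definition of $p_\pm$, along which $\psi$ has mean $p$. Put $R=1+\max|[y,\dot y]|$. Take $\es\in(0,1/2)$ and a large multiple $T$ of the period. By Lemma~\ref{L:track} with $t_0=1$, there is $\varpi>0$ such that
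$$
\pp_\uu\{|\uu_T|\le R,\ \Psi_T\ge Tp-C-C\es^qT\}\ge\varpi\qquad\text{for }|\uu|\le R,
$$
where $C$ does not depend on $T$ or $\es$. The Markov property yields
$$Q(\beta)\ge\beta(p-C/T-C\es^q)+T^{-1}\log\varpi,\qquad\beta>0.$$
Thus $Q(\beta)/\beta\to p_+$ as $\beta\to+\infty$. In the same way, $Q(\beta)/\beta\to p_-$ as $\beta\to-\infty$.

Hence $Q'$ is an analytic diffeomorphism of $\R$ onto $J^\psi$, and $Q'(0)=\lag\psi,\mu\rag$ by \eqref{Q0}. Let $I$ be the Legendre transform of $Q$. For $p=Q'(\beta)$ we have
$$I(p)=\beta p-Q(\beta),\qquad I'(p)=\beta,\qquad I''(p)=1/Q''(\beta),$$
which gives the stated properties of $I$. The G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} gives the LDP for $\Psi_t/t$ on $\R$, along any bounded family of initial points. Being convex and lower semicontinuous, $I$ is continuous from $[p_-,p_+]$ to $[0,+\infty]$. Its infima over $O\subset J^\psi$ and over $\overline O$ therefore coincide, and \eqref{loglim} follows.

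\step{Step 4: Exact asymptotics} Let $p=Q'(\beta)$ and $\sigma^2=Q''(\beta)$. Define a measure on $\R$ by
$$
m_t(\Gamma)=\sqrt t\,e^{-tQ(\beta)}h_{\beta\psi}(\uu)^{-1}\,\E_\uu\big\{e^{\beta\Psi_t}\I_\Gamma(\Psi_t-pt)\big\}.
$$
The left-hand side of \eqref{exact} equals
\begin{equation}\label{tilt}
t^{-1/2}h_{\beta\psi}(\uu)e^{-tI(p)}\int_{[r_1,r_2]}e^{-\beta r}m_t(\mathrm dr).
\end{equation}
Moreover, $\int e^{i\lambda r}m_t(\mathrm dr)=\sqrt t\,\chi_t(\lambda)$, where
$$
\chi_t(\lambda)=e^{-tQ(\beta)-i\lambda pt}h_{\beta\psi}(\uu)^{-1}\PP_t^{(\beta+i\lambda)\psi}\one(\uu).
$$
Write $t=n+t'$ with $n$ an integer and $t'\in[0,1)$, so that $\PP_t^{z\psi}=\PP_{t'}^{z\psi}L_z^n$. For the norm $\|\cdot\|_\ww$, the operators $\PP_{t'}^{z\psi}$ are locally bounded and locally Lipschitz in $z$, uniformly in $t'$. Also $\PP_{t'}^{\beta\psi}h_{\beta\psi}=e^{t'Q(\beta)}h_{\beta\psi}$. So \eqref{pert} gives, for small $|\lambda|$,
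$$
\chi_t(\lambda)=\exp\big(n[Q(\beta+i\lambda)-Q(\beta)-i\lambda p]\big)(1+O(\lambda))+O(e^{-ct}).
$$
The square bracket equals $-\sigma^2\lambda^2/2+O(|\lambda|^3)$. On compact subsets of $\R\setminus\{0\}$ we have $\chi_t=O(e^{-ct})$, by \eqref{aper}.

Let $k$ be an integrable function of the form $k(r)=\int e^{i\lambda r}\hat k(\lambda)\dd\lambda$, with $\hat k$ continuous and compactly supported. Rescaling $\lambda$ by $\sqrt t$ and using dominated convergence, we obtain, for $t\ge 1$,
\begin{equation}\label{smooth}
\int k\dd m_t=\sqrt t\int\hat k\chi_t\dd\lambda\to\frac1{\sigma\sqrt{2\pi}}\int k\dd r,\qquad\sqrt t\int|\hat k\chi_t|\dd\lambda\le C_k .
\end{equation}
The function $k_0(r)=r^{-2}(\sin^2r+\sin^2\sqrt2r)$ is of this form and is everywhere positive. Apply \eqref{smooth} to $k_0(r)e^{i\lambda r}$ for each $\lambda$. By the L\'evy continuity theorem,
$$k_0m_t\to(\sigma\sqrt{2\pi})^{-1}k_0\dd r\quad\text{weakly}.$$
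Together with \eqref{tilt}, this proves \eqref{exact} for finite $r_1,r_2$. The second relation in \eqref{smooth}, applied to translates of $k_0$, gives $m_t([r,r+1])\le C$ for all $r$ and $t\ge1$. This allows $r_2=+\infty$ when $\beta>0$, and $r_1=-\infty$ when $\beta<0$.

All these bounds are uniform for bounded $\uu$ and locally uniform in $p$. The argument therefore applies along any sequence $(t_j,\uu^j,p_j)$ with $t_j\to\infty$, $\uu^j$ bounded, and $p_j$ converging in the admissible range. This proves the uniformity. \qed

\section{Compactness and irreducibility}\label{S3}

In this section all solutions are driven by the same noise.

\subsection{Asymptotic compactness}

\begin{lemma}\label{L:weak}
If $\uu^n\to\uu$ weakly in $\HH$, then $\uu^n_t-S(t)\uu^n\to\uu_t-S(t)\uu$ in $C([0,T];\HH)$ in probability.
\end{lemma}

\begin{proof}
By \eqref{Xtail}, the norms $\|\uu^n_\cdot\|_{X_T}$ are bounded in probability. So it suffices to prove that, for a fixed realisation of the noise, convergence holds along any subsequence on which these norms are bounded.

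Along such a subsequence, $u^n$ is bounded in $C([0,T];H^1_0)\cap C^1([0,T];L^2)$. After a further extraction, $u^n\to v$ in $C([0,T];L^3)$. Then \eqref{f1} and the bound in $L^6$ give $f(u^n)\to f(v)$ in $C([0,T];L^1)$. Hence $\mathsf P_Nf(u^n)$ converges in $L^1(0,T;L^2)$ for each $N$. By \eqref{nonlin}, the norm of $\mathsf P_N^\perp f(u^n)$ in that space is at most $C\lambda_{N+1}^{-s/2}$. Thus $f(u^n)\to f(v)$ in $L^1(0,T;L^2)$.

By \eqref{strich}, $\uu^n_t-S(t)\uu^n$ converges in $X_T$. The sum of its limit and $S(t)\uu$ has first component $v$ and solves \eqref{mild}. By uniqueness it equals $\uu_t$.
\end{proof}

In particular, $\PP_t^V$ preserves bounded continuous functions when $V$ is bounded and continuous.

\begin{lemma}\label{L:cover}
For each $T\ge1$ there is a finite union $\OO_T$ of balls of radius $2C_0Te^{-\alpha T}$ such that $\pp_\uu\{\uu_T\notin\OO_T\}\le e^{-T^2}$ for $|\uu|\le T$.
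\end{lemma}

\begin{proof}
The ball $\{|\uu|\le T\}$ is weakly sequentially compact. By Lemma~\ref{L:weak}, the corresponding laws of $\uu_T-S(T)\uu$ form a compact, hence tight, family. Choose a compact set having mass at least $1-e^{-T^2}$ for each of them, and cover it by finitely many balls of radius $C_0Te^{-\alpha T}$. Since $|S(T)\uu|\le C_0Te^{-\alpha T}$, it remains to double the radii.
\end{proof}

\subsection{Uniform irreducibility}

\begin{lemma}\label{L:track}
Let $0<t_0\le T$, $\es>0$, $y\in C^\infty([0,T];H_N)$, and let $B\subset\HH$ be a closed ball of radius $R\ge0$. Then
$$
\inf_{\uu\in B}\pp_\uu\big\{|\uu_t-[y(t),\dot y(t)]|<\es+2C_0Re^{-\alpha t}\ \text{ for }t_0\le t\le T\big\}>0 .
$$
\end{lemma}

\begin{proof}
First let $B=\{\uu\}$. Let $v$ be the first component of $S(t)\uu$, and let $\chi(t)$ be a smooth function equal to $1$ near $0$ and to $0$ for $t\ge t_0$. Put $\tilde y=\chi v+(1-\chi)y$. Then $[\tilde y,\partial_t\tilde y]\in X_T$, and
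$$
g=\partial_t^2\tilde y+\gamma\partial_t\tilde y-\Delta\tilde y+f(\tilde y)-h\in L^1(0,T;L^2).
$$
So $[\tilde y,\partial_t\tilde y]$ solves \eqref{mild} with $\DD g$ in place of $\zz$.

Since all $b_j$ are non-zero, the Cameron--Martin space of the Gaussian vector $\zz\in X_T$ contains $\DD g'$ for all $g'\in L^2(0,T;H_{N'})$ and all $N'$. By \eqref{strich}, $\DD g$ lies in the closure of that space, which is the support of the law of $\zz$. The continuous dependence in Lemma~\ref{L:local} gives the claim.

In the general case, take a minimising sequence $\uu^n$ converging weakly to some $\uu\in B$. We have $|S(t)(\uu^n-\uu)|\le2C_0Re^{-\alpha t}$. By Lemma~\ref{L:weak}, the infimum is at least the probability already considered for the point $\uu$, with $\es/2$ in place of $\es$.
\end{proof}

Two consequences will be used. First, the law of $\uu_t$ has full support for every $t>0$ and every initial point. Second, for any non-empty open set $\OO$ and any $R$, there is an integer $n\ge1$ such that
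\begin{equation}\label{irr}
\inf_{|\uu|\le R}\pp_\uu\{\uu_n\in\OO\}>0 .
\end{equation}

\section{The Doeblin--Fortet inequality}\label{S4}

\subsection{Coupling on one time interval}

\begin{proposition}\label{P:coup}
There are $A\ge1$ and $\delta\in(0,1/2]$ with the following property. Let
$$0<q\le q_0:=\min\{\delta/4,\ \kappa(1-\theta)/A\},\qquad T\ge1,\qquad\es>0.$$
Then there is $d_0\in(0,1)$ such that, whenever $0<d=|\uu-\uu'|\le d_0e^{-A\EE(\uu)}$, one can find an integer $N$, a progressively measurable process $\varphi=(\varphi_1,\dots,\varphi_N)$, an event $G$ and a random variable $J\ge0$ satisfying
\begin{equation}\label{c1}
\int_0^T|\varphi|^2\dd t\le d^\delta\ \text{ a.s.},\qquad\pp(G^c)\le d^\delta,\qquad\E\{J^q\ww(\uu_T)\}\le\es\ww(\uu).
\end{equation}
Moreover, let $\uu'_t$ be the solution issued from $\uu'$ with $W_j$ replaced by $W_j+\int_0^t\varphi_j\dd\tau$ for $j\le N$. Then, on $G$,
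\begin{equation}\label{c2}
|\uu'_t-\uu_t|\le(2C_0e^{-\alpha t}+J)\,d\quad(0\le t\le T),\qquad\ww(\uu_T')\le2\ww(\uu_T).
\end{equation}
\end{proposition}

\begin{proof}
Put $\ell=\log(1/d)$. Then $\EE(\uu)\le\ell/A$, and $\ell$ is as large as we wish if $d_0$ is small.

\step{Step 1: The control} Consider the equation
\begin{equation}\label{diff}
\vv_t=S(t)(\uu'-\uu)-\DD\big(\mathsf P_N^\perp(f(u+v)-f(u))\big)_t,\qquad\vv_t=[v(t),\dot v(t)].
\end{equation}
We shall choose $N$ and a stopping time $\tau_*\le T$ so that it has a solution on $[0,\tau_*]$. The solution is unique and adapted, being obtained by Picard iteration on short intervals. Set
$$
\varphi_j(t)=b_j^{-1}\big(f(u+v)-f(u),e_j\big)\I_{\{t\le\tau_*\}},\qquad j\le N .
$$
Once the first bound in \eqref{c1} is known, the Girsanov theorem shows that $\uu'_t$ is well defined on $[0,T]$. Adding \eqref{mild} and \eqref{diff} and using uniqueness, we see that $\uu_t'=\uu_t+\vv_t$ for $t\le\tau_*$. Estimating $f(u+v)-f(u)$ in $L^{6/5}\subset H^{-1}$, we get
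\begin{equation}\label{phi}
|\varphi(t)|\le C\lambda_N^{1/2}\max_{j\le N}|b_j|^{-1}\,(1+|\uu_t|+|\vv_t|)^4|\vv_t| .
\end{equation}
In both cases below, $\tau_*=T$ on $G$. Also, for $t\le\tau_*$, the norm $|\uu_t|$ is bounded by a power of $\ell$ and $|\vv_t|\le2C_0d^{1/2}$. The last inequality in \eqref{c2} then follows from \eqref{coer} when $d_0$ is small.

\step{Step 2: The case $\rho>2$} Take $A=1$, $\delta=1/2$ and $J=0$. Let $K=C_T(2\ell)^{1/(2s)}$, with $C_T\ge2$ as in \eqref{Xtail}, and put
$$
\tau_*=T\wedge\inf\{t:\|\uu_\cdot\|_{X_t}\ge K\},\qquad G=\{\|\uu_\cdot\|_{X_T}<K\}.
$$
Then $\pp(G^c)\le e^{-\ell}=d$. Let $N\ge1$ be the least integer with $\lambda_{N+1}^{-s/2}K^\rho\le c_T$, where $c_T$ is the constant in Lemma~\ref{L:FP}. By that lemma, $\vv$ exists on $[0,\tau_*]$ and $|\vv_t|\le2C_0e^{-\alpha t}d$ there.

By the minimality of $N$,
$$\lambda_N\le C_TK^{2\rho/s}\le C_T\ell^{1/\omega}.$$
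Condition \eqref{b2} therefore gives $\max_{j\le N}\log|b_j|^{-1}=o(\ell)$ as $\ell\to\infty$. In particular, $\max_{j\le N}|b_j|^{-1}\le d^{-1/4}$ for small $d_0$. Now \eqref{phi} bounds $|\varphi|$ by $d^{3/4}$ times a power of $\ell$. This proves \eqref{c1}.

\step{Step 3: The case $\rho=2$} As long as $|\vv_t|\le1$, the embedding $H_0^1\subset L^6$ gives
$$\|f(u+v)-f(u)\|\le C\EE(\uu_t)|\vv_t|.$$
By the Gronwall inequality, there is $A\ge1$, independent of $N$ and $T$, such that
\begin{equation}\label{gron}
|\vv_t|\le C_0d\,e^{AY_t/4}
\end{equation}
during that time. Put
$$\delta=\min\{1/2,\kappa/A\},\quad\tau_*=T\wedge\inf\{t:Y_t\ge2\ell/A\},\quad G=\{Y_T<2\ell/A\}.$$
For $t\le\tau_*$, the right-hand side of \eqref{gron} is at most $C_0d^{1/2}<1$. So $\vv$ exists on $[0,\tau_*]$ and satisfies \eqref{gron} there. By \eqref{Ytail}, $\pp(G^c)\le C_Td^{2\kappa/A}\le d^\delta$ for small $d_0$.

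For a number $K\ge1$, set
$$\Gamma=\{\|\uu_\cdot\|_{X_T}>K\},\qquad J=C_0e^{AY_T/4}\I_\Gamma.$$
Since $qA\le\kappa(1-\theta)$, the H\"older inequality, \eqref{lyap} and \eqref{Ytail} give
\begin{align*}
\E\{J^q\ww(\uu_T)\}&\le C\big(\E e^{qAY_T}\big)^{1/4}\big(\E\ww^2(\uu_T)\big)^{1/2}\pp_\uu(\Gamma)^{1/4}\\
&\le C_T\ww(\uu)^{(1+\theta)/2}\pp_\uu(\Gamma)^{1/4}.
\end{align*}
This is at most $\es\ww(\uu)$ outside a ball that does not depend on $K$. By \eqref{Xtail}, it is also at most $\es\ww(\uu)$ on that ball if $K=K(T,\es)$ is large.

Fix this $K$, and then $N$ with $\lambda_{N+1}^{-s/2}K^\rho\le c_T$. The first bound in \eqref{c2} follows from Lemma~\ref{L:FP} on $G\setminus\Gamma$, and from \eqref{gron} on $G\cap\Gamma$. Finally, $N$ does not depend on $d$. So \eqref{phi} gives $\int_0^T|\varphi|^2\dd t\le C_{N,T}\ell^4d\le d^\delta$ for small $d_0$.
\end{proof}

\subsection{The inequality and its proof}

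For a bounded potential $V$, let $M_T=\|\PP_T^{\Rea V}\ww\|_\ww$. Then $\|\PP_T^Vg\|_\ww\le M_T\|g\|_\ww$. The function $M_T$ is submultiplicative, and \eqref{lyap} gives
\begin{equation}\label{MT}
\ww(0)^{-1}e^{-T\|V\|_\infty}\le M_T\le Ce^{T\|V\|_\infty}.
\end{equation}

\begin{theorem}\label{T:DF}
Let $q\le q_0$, $T\ge1$, and let $V\in C_b^q$ be complex. Then
\begin{equation}\label{DF}
\|\PP_T^Vg\|_\BB\le5C_0e^{-\alpha qT}M_T[g]+C\|g\|_\ww,\qquad g\in\BB,
\end{equation}
where $C$ depends only on $q$, $T$ and an upper bound for $\|V\|_{C_b^q}$.
\end{theorem}

\begin{proof}
It suffices to estimate $[\PP_T^Vg]$. Using \eqref{MT}, choose $\es$ so that
$$2\es e^{T\|V\|_\infty}\le C_0e^{-\alpha qT}M_T,$$
and let $d_0$ be given by Proposition~\ref{P:coup}. Take two points with $d=|\uu-\uu'|>0$, and write $\bar\ww=\ww(\uu)\vee\ww(\uu')$.

\step{Step 1: Distant points} Suppose that $d>d_0e^{-A\EE(\uu)}$. Since $qA\le\kappa(1-\theta)$, we have $1\le d_0^{-q}d^q\bar\ww^{1-\theta}$. So \eqref{lyap} gives
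$$
|\PP_T^Vg(\uu)|+|\PP_T^Vg(\uu')|\le C\|g\|_\ww\bar\ww^\theta\le C\|g\|_\ww d^q\bar\ww .
$$

\step{Step 2: Close points} Otherwise we apply Proposition~\ref{P:coup}. Let
$$
Z=\exp\Big(-\sum_{j\le N}\int_0^T\varphi_j\dd W_j-\frac12\int_0^T|\varphi|^2\dd t\Big).
$$
By \eqref{c1}, $\E Z=1$ and $\E(Z-1)^2\le e^{d^\delta}-1\le2d^\delta$. By the Girsanov theorem, under the probability $Z\pp$ the process $\uu_t'$ has the law of the solution of \eqref{nlw} issued from $\uu'$.

Put $\Phi=g(\uu_T)\exp\int_0^TV(\uu_t)\dd t$, and define $\Phi'$ in the same way from $\uu_t'$. Then
\begin{multline*}
\PP_T^Vg(\uu')-\PP_T^Vg(\uu)=\E\{\I_G(\Phi'-\Phi)\}+\E\{\I_G(Z-1)\Phi'\}\\
+\E\{\I_{G^c}Z\Phi'\}-\E\{\I_{G^c}\Phi\}.
\end{multline*}
By \eqref{lyap} and \eqref{c2}, each of $\E|\Phi|^2$, $\E\{Z|\Phi'|^2\}$ and $\E\{\I_G|\Phi'|^2\}$ is at most $C\|g\|_\ww^2\bar\ww^2$. Also $\E\{Z\I_{G^c}\}\le2d^{\delta/2}$. By the Cauchy--Schwarz inequality, the last three terms are therefore bounded by $C\|g\|_\ww d^{\delta/4}\bar\ww\le C\|g\|_\ww d^q\bar\ww$.

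For the first term, \eqref{c2} and the H\"older continuity of $V$ give, on $G$,
\begin{multline*}
|\Phi'-\Phi|\le2[g]\big(2C_0e^{-\alpha qT}+J^q\big)d^q\,\ww(\uu_T)\exp\int_0^T\Rea V(\uu_t)\dd t\\
+C\|g\|_\ww(1+J^q)d^q\ww(\uu_T).
\end{multline*}
By the definition of $M_T$ and \eqref{c1}, the expectation of the right-hand side is at most
$$
\Big(\big(4C_0e^{-\alpha qT}M_T+2\es e^{T\|V\|_\infty}\big)[g]+C\|g\|_\ww\Big)d^q\ww(\uu).
$$
This proves \eqref{DF}.
\end{proof}

\section{Proof of Theorem~\ref{T:spec}}\label{S5}

Until Step~5, we define $Q=Q(\Rea V)$ as $\lim T^{-1}\log M_T$. By \eqref{MT}, $|Q|\le\|V\|_\infty$.

\step{Step 1: Analyticity} By \eqref{DF}, $\PP_t^V$ is bounded on $\BB$ for $t\ge1$, and the norm of $\PP_1^{V+zU}$ is locally bounded in $z$. For fixed $g$ and $\uu$, the function $z\mapsto\PP_1^{V+zU}g(\uu)$ is entire. Apply the Cauchy formula to these functions and to their differences at two points. It shows that the Taylor coefficients are bounded operators on $\BB$ and that the Taylor series converges in operator norm.

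\step{Step 2: Quasi-compactness} We recall the following facts \cite{Nus,LS}. The essential spectral radius of a bounded operator $L$ is
$$\lim_{n\to\infty}\Big(\inf_E\|L^n|_E\|\Big)^{1/n},$$
where $E$ runs over closed subspaces of finite codimension. Spectral points of larger modulus are isolated eigenvalues of finite algebraic multiplicity, and hence poles of the resolvent. We claim that
\begin{equation}\label{ess}
r(\PP_1^V)\le e^Q,\qquad r_{\rm ess}(\PP_1^V)\le e^{Q-\alpha q}.
\end{equation}

Fix $\varrho\in(e^{Q-\alpha q},e^Q)$ and an integer $T$ with $5C_0e^{-\alpha qT}M_T\le\varrho^T$. Iterating \eqref{DF}, we get
\begin{equation}\label{iter}
\|\PP_{nT}^Vg\|_\BB\le\varrho^{nT}\|g\|_\BB+C\sum_{k=0}^{n-1}\varrho^{(n-1-k)T}\|\PP_{kT}^Vg\|_\ww .
\end{equation}
This implies the first inequality in \eqref{ess}.

For $t\ge1$, choose in each ball forming $\OO_t$ a point at which $\ww$ is at most twice its infimum over that ball. Let $E_t\subset\BB$ consist of the functions vanishing at these finitely many points. If $g\in E_t$, then $|g|\le C(te^{-\alpha t})^q[g]\ww$ on $\OO_t$. Therefore
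$$\|\PP_t^V(g\I_{\OO_t})\|_\ww\le Ct^qe^{-\alpha qt}M_t[g].$$
On the other hand, by \eqref{lyap},
\begin{align*}
|\PP_t^V(g\I_{\OO_t^c})(\uu)|&\le Ce^{t\|V\|_\infty}\|g\|_\ww\,\ww(\uu)^\theta\,\pp_\uu\{\uu_t\notin\OO_t\}^{1/2}\\
&\le Ce^{t\|V\|_\infty-ct^2}\|g\|_\ww\ww(\uu).
\end{align*}
Here we used Lemma~\ref{L:cover} for $|\uu|\le t$, and \eqref{coer} for $|\uu|>t$. Thus $\|\PP_t^Vg\|_\ww\le C\varrho^t\|g\|_\BB$ for $g\in E_t$, with $C$ independent of $t$.

By \eqref{iter}, the restriction of $\PP_{nT}^V$ to $E_T\cap E_{2T}\cap\dots\cap E_{nT}$ has norm at most $Cn\varrho^{nT}$. This proves \eqref{ess}.

\step{Step 3: Positive eigenvectors} Let $V$ be real and $L=e^{-Q}\PP_1^V$. Since $\PP_1^V\ww\le C\ww^\theta$ and $\ww^\theta\in\BB$, we have $M_{n+1}\le C\|\PP_n^V\|$. Hence $r(L)=1$, and the spectrum of $L$ on the unit circle is a non-empty finite set of poles of $R(z)=(z-L)^{-1}$.

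Let $m$ be their largest order. For $|z|>1$, the Neumann series gives $|R(z)g|\le R(|z|)|g|$ pointwise. So $1$ is a pole of order $m$, and
$$\Pi=\lim_{r\downarrow1}(r-1)^mR(r)$$
is a non-zero positive operator with $L\Pi=\Pi L=\Pi$. Choose $g_0\ge0$ and $\uu^0$ with $\Pi g_0(\uu^0)>0$. Set $h_V=\Pi g_0$ and $\Lambda(g)=\Pi g(\uu^0)$. Then $Lh_V=h_V$, and $\Lambda$ is a non-zero positive functional with $\Lambda L=\Lambda$.

As $Lg_0\le C\ww^\theta$, we have $\Lambda(\ww^\theta)>0$. By \eqref{lyap},
$$L\ww^\theta\le Ce^{2\|V\|_\infty}\ww^{\theta^2}\le\tfrac12\ww^\theta+C_1,$$
where $C_1$ depends only on a bound for $\|V\|_\infty$. Hence $\Lambda(\ww^\theta)\le2C_1\Lambda(\one)$, and we can normalise $\Lambda$ so that
\begin{equation}\label{mom}
\Lambda(\one)=1,\qquad\Lambda(\ww^\theta)\le2C_1 .
\end{equation}

Let $g\in\BB$ be non-negative and non-zero. By \eqref{irr}, for each $R$ there are $n$ and $c>0$ such that $L^ng\ge c$ on $\{|\uu|\le R\}$. Then $L^ng\ge c(\one-e^{-\kappa\theta R^2/2}\ww^\theta)$ on $\HH$. Taking $R$ large and using \eqref{mom}, we obtain $\Lambda(g)>0$. The same lower bound shows that a non-zero non-negative fixed vector of $L$ has a positive infimum on every bounded set. This applies to $h_V$, which we normalise by $\Lambda(h_V)=1$.

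If $m\ge2$, the Laurent expansion of $R$ at $1$ shows that $h_V$ lies in the range of $L-\mathrm{Id}$. This contradicts $\Lambda(h_V)=1$, so $m=1$.

If $g\ne0$ and $Lg=g$, then $L|g|-|g|$ is non-negative and is annihilated by $\Lambda$. So $L|g|=|g|$, and $g$ vanishes nowhere. A space of functions whose non-zero elements vanish nowhere has dimension at most one. Hence $1$ is an algebraically simple eigenvalue, with spectral projection $g\mapsto\Lambda(g)h_V$.

For $t\ge0$, the function $\PP_t^Vh_V=e^{-Q}\PP_{t+1}^Vh_V$ belongs to $\BB$ and is fixed by $L$. It is therefore a multiple of $h_V$. The factor is positive, multiplicative and locally bounded in $t$, so it equals $e^{tQ}$.

\step{Step 4: The peripheral spectrum} Let $V=V_1+iV_2$ with $V_1,V_2$ real. Suppose that $\PP_1^Vg=ze^Qg$ with $g\in\BB\setminus\{0\}$ and $|z|=1$. We show that $V_2$ is constant, and that $z=1$ if $V_2=0$.

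We have $|g|\le e^{-Q}\PP_1^{V_1}|g|$. By Step~3, equality holds and $|g|$ is a positive multiple of $h_{V_1}$. As above, the eigenspace is then one-dimensional, and $\PP_t^Vg=c(t)g$ for all $t\ge0$. Since $|c(t)|\le e^{tQ}$ and $c(t)c(1-t)=ze^Q$, we get $|c(t)|=e^{tQ}$ for $t\in[0,1]$.

Thus $|\PP_t^Vg|=\PP_t^{V_1}|g|$. Put $\phi=g/|g|$ and $\vartheta_t=c(t)/|c(t)|$. Equality in the triangle inequality means that, for every $\uu$ and $t\in(0,1]$,
\begin{equation}\label{phase}
\phi(\uu_t)\exp\Big(i\int_0^tV_2(\uu_\tau)\dd\tau\Big)=\vartheta_t\,\phi(\uu)\qquad\pp_\uu\text{-a.s.}
\end{equation}
Hence $\phi(\uu_t)$ lies almost surely within distance $t\|V_2\|_\infty$ of $\vartheta_t\phi(\uu)$. The function $\phi$ is continuous and the law of $\uu_t$ has full support. So the range of $\phi$ has diameter at most $2t\|V_2\|_\infty$. Letting $t\to0$, we see that $\phi$ is constant.

For small $t$, relation \eqref{phase} now says that $\int_0^tV_2(\uu_\tau)\dd\tau$ is almost surely the principal argument of $\vartheta_t$, which does not depend on $\uu$. Dividing by $t$ and letting $t\to0$, we conclude that $V_2$ is constant. If $V_2=0$, then $z=\vartheta_1=1$.

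Together with \eqref{ess}, this proves aperiodicity and the spectral gap.

\step{Step 5: Convergence and tightness} Let $V$ be real. We now know that $\|L^ng-\Lambda(g)h_V\|_\BB\le Ce^{-cn}\|g\|_\BB$. Applying $\PP_{t'}^V$ with $t'\in[0,1)$, we obtain
\begin{equation}\label{conv}
\|e^{-tQ}\PP_t^Vg-\Lambda(g)h_V\|_\ww\le Ce^{-ct}\|g\|_\BB,\qquad g\in\BB,\ t\ge0 .
\end{equation}
Taking $g=\one$ identifies $Q$ with the pressure.

Define $\nu_n\in\ppp(\HH)$ by $\lag g,\nu_n\rag=L^ng(0)/L^n\one(0)$. By \eqref{conv}, $\{\nu_n\}$ is a Cauchy sequence for the dual-Lipschitz metric, which is complete. Its limit $\mu_V$ satisfies $\lag g,\mu_V\rag=\Lambda(g)$ for bounded $g\in\BB$. This proves \eqref{met}. For $g\in C_b^1$, the function $\PP_t^Vg$ is bounded and continuous, so \eqref{conv} gives
$$
\lag\PP_t^Vg,\mu_V\rag=\lim_{n\to\infty}\frac{\PP_{n+t}^Vg(0)}{\PP_n^V\one(0)}=e^{tQ}\lag g,\mu_V\rag .
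$$
That is, $\PP_t^{V*}\mu_V=e^{tQ}\mu_V$.

Finally, let $\|V\|_\infty\le M$. Truncating $\ww^\theta$ in \eqref{mom}, we get $\lag\ww^\theta,\mu_V\rag\le C_M$. The eigenvector relation and Lemma~\ref{L:cover} yield
$$
\mu_V(\OO_T^c)\le e^{2MT}\big(e^{-T^2}+\mu_V\{|\uu|>T\}\big)\le C_Me^{2MT-cT^2}.
$$
The set $\bigcap_{n\ge n_0}\overline{\OO_n}$ is closed and totally bounded, hence compact. Its $\mu_V$-measure tends to $1$ as $n_0\to\infty$, uniformly in $V$. This proves tightness. \qed

\section{Appendix}

\subsection{The deterministic equation}

We use the Strichartz estimate of Blair, Smith and Sogge \cite{BSS}, in the form given for the damped equation in \cite[Section~2]{KSZ}:
\begin{equation}\label{strich}
\|S(\cdot)\uu+\DD g\|_{X_T}\le C_T\big(|\uu|+\|g\|_{L^1(0,T;L^2)}\big).
\end{equation}
For curves $\uu_\cdot,\vv_\cdot\in X_T$ with first components $u,v$, we also have
\begin{equation}\label{nonlin}
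\|f(u)-f(v)\|_{L^1(0,T;H^s)}\le C_TT^s\big(1+\|\uu_\cdot\|_{X_T}+\|\vv_\cdot\|_{X_T}\big)^\rho\|\uu_\cdot-\vv_\cdot\|_{X_T}.
\end{equation}
In both inequalities $C_T$ is non-decreasing in $T$.

To prove \eqref{nonlin}, put $U=1+|u|+|v|$ and $1/p=1/2+\rho/12$. By \eqref{f1} and the H\"older inequality,
$$
\|\nabla(f(u)-f(v))\|_{L^p}\le C\|U\|_{L^{12}}^\rho\|\nabla(u-v)\|+C\|U\|_{L^{12}}^{\rho-1}\|u-v\|_{L^{12}}\|\nabla v\| .
$$
Extension by zero and the Sobolev embedding in $\R^3$ give $W_0^{1,p}(D)\subset H^s$. The right-hand side above is bounded in $L^{4/\rho}(0,T)$, and integration in time produces the factor $T^{1-\rho/4}=T^s$.

\begin{lemma}\label{L:local}
Let $\uu\in\HH$, and let $\zz\in X_T$ be any curve with $\zz_0=0$. Then \eqref{mild} has a unique maximal solution, which exists on $[0,T]$ unless $|\uu_t|$ is unbounded. The data $(\uu,\zz)$ for which it exists on $[0,T]$ form an open set, on which the solution map into $X_T$ is continuous. If $R\ge1$ bounds $\sup_t|\uu_t|$ and $\|\zz\|_{X_T}$, then $\|\uu_\cdot\|_{X_T}\le C_TR^{1/s}$.
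\end{lemma}

\begin{proof}
For $t\ge t_1$, the equation reads
$$
\uu_t=S(t-t_1)(\uu_{t_1}-\zz_{t_1})+\zz_t+\int_{t_1}^tS(t-\tau)[0,h-f(u)]\dd\tau .
$$
Suppose that $|\uu_{t_1}|\le R$ and $\|\zz\|_{X_T}\le R$. By \eqref{strich} and \eqref{nonlin}, on an interval of length $cR^{-\rho/s}$ the right-hand side is a contraction of the ball of radius $CR$ in the corresponding space $X$. Its fixed point is Lipschitz in the data. The same estimates on short intervals give uniqueness without a restriction on the norm. The first two assertions follow by iteration.

For the last one, sum the fourth powers of the $L^4(L^{12})$ norms over at most $C_TR^{\rho/s}$ intervals. This gives the bound $C_TR^{1+\rho/(4s)}=C_TR^{1/s}$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:cauchy}}

{\it Step 1: The stochastic convolution}. Let $z$ and $z_j$ be the first components of $\zz_t$ and $S(t)[0,e_j]$. For $t\le T$, Gaussianity, the Minkowski inequality and \eqref{strich} give
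\begin{align*}
\big(\E\|z(t)\|_{L^{12}}^{12}\big)^{1/6}&\le C\|\E z(t,\cdot)^2\|_{L^6}\\
&\le C\sum_jb_j^2\int_0^T\|z_j(\tau)\|_{L^{12}}^2\dd\tau\le C_T\sum_jb_j^2 .
\end{align*}
Since $S(t)$ is a group, the Doob inequality gives $\E\sup_{t\le T}|\zz_t|^2\le C_T\sum_jb_j^2$. The same bounds apply to the tails of the series defining $\zz$. So $\zz$ is a centred Gaussian vector in the separable Banach space $X_T$. By the Fernique theorem,
\begin{equation}\label{fern}
\pp\{\|\zz\|_{X_T}^2\ge C_Tr\}\le e^{-2r},\qquad r\ge1 .
\end{equation}

\step{Step 2: The energy} Lemma~\ref{L:local} provides an adapted maximal solution. On compact subintervals of its lifespan, $f(u)\in L^1(L^2)$ and $\dot u\in C(L^2)$. Hence $\frac{\mathrm d}{\mathrm dt}\int_DF(u)\dd x=(f(u),\dot u)$. We apply the It\^o formula to the quadratic part of $\EE$ for the projected equation and let $N\to\infty$. This gives
\begin{multline*}
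\mathrm d\EE(\uu_t)=\Big(-2(\gamma-\eta)\|\dot u\|^2-2\eta\|\nabla u\|^2-2\eta(f(u),u)\\
+2(h,\dot u+\eta u)+\sum_jb_j^2\Big)\mathrm dt+\mathrm d\mathcal M_t,
\end{multline*}
where $\mathrm d\mathcal M_t=2(\dot u+\eta u,\mathrm d\xi)$. By \eqref{f2} and \eqref{coer}, for small $\eta$ there are $a,\kappa>0$ such that
$$
\mathrm d\EE\le(-2a\EE+C)\dd t+\mathrm d\mathcal M,\qquad\kappa\dd\lag\mathcal M\rag\le a\EE\dd t .
$$
It follows that
$$\EE(\uu_t)+a\int_0^t\EE(\uu_\tau)\dd\tau\le\EE(\uu)+Ct+\mathcal M_t-\kappa\lag\mathcal M\rag_t.$$
The maximal inequality for the exponential supermartingale gives \eqref{Ytail} up to the lifespan. Thus the energy stays bounded on bounded intervals, and the solution is global by Lemma~\ref{L:local}. That lemma, \eqref{Ytail} and \eqref{fern} also give \eqref{Xtail}.

Finally, fix $t>0$ and $k\in(0,2]$, and put $\kappa_\tau=k\kappa e^{-a(t-\tau)}\le2\kappa$. For $\tau\le t$,
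$$
\mathrm d(\kappa_\tau\EE)\le C\kappa_\tau\dd\tau+\kappa_\tau\dd\mathcal M-\tfrac12\kappa_\tau^2\dd\lag\mathcal M\rag .
$$
Integrating, exponentiating and taking expectations, we obtain \eqref{lyap}. \qed

\subsection{A Foia\c s--Prodi estimate}

\begin{lemma}\label{L:FP}
For each $T\ge1$ there is $c_T>0$ with the following property. Suppose that $T'\le T$, $K\ge1$, and
$$\|\uu_\cdot\|_{X_{T'}}\le K,\qquad\lambda_{N+1}^{-s/2}K^\rho\le c_T,\qquad d=|\uu-\uu'|\le c_T.$$
Then \eqref{diff} has a solution in $X_{T'}$, and $|\vv_t|\le2C_0e^{-\alpha t}d$ for $t\le T'$.
\end{lemma}

\begin{proof}
By \eqref{strich}, \eqref{nonlin} and the inequality $\|\mathsf P_N^\perp g\|\le\lambda_{N+1}^{-s/2}\|g\|_{H^s}$, the map
$$\vv\mapsto\DD\mathsf P_N^\perp(f(u+v)-f(u))$$
is Lipschitz on the unit ball of $X_{T'}$, with constant at most $C'_Tc_T$. It vanishes at zero. The free term in \eqref{diff} has norm at most $C_Td$.

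For small $c_T$, the contraction principle therefore gives a solution with $\|\vv\|_{X_{T'}}\le2C_Td\le1$. Its integral term has norm at most $2C_TC_T'c_Td$, which is at most $e^{-\alpha T}d$ after decreasing $c_T$ once more. Hence $|\vv_t|\le C_0e^{-\alpha t}d+e^{-\alpha T}d\le2C_0e^{-\alpha t}d$.
\end{proof}

\end{document}
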